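\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Om}{\Omega}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diver}{div}

\title{A short proof of near-boundary rigidity for Neumann eigenfunctions on convex planar domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deng, Jiang and Yang proved that if a Neumann eigenfunction with eigenvalue $\mu>0$ on a bounded convex planar domain reaches its maximum modulus at an interior point within distance $\pi/\sqrt{3\mu}$ of the boundary, then the domain is a rectangle and the eigenfunction is a one-dimensional cosine. We give a short proof of this theorem, including the endpoint distance and with no smoothness or simplicity assumption. It consists of two maximum principles, both applied on the given domain. It needs no Bochner formula, no approximation of the domain or its spectrum, and no separate argument at the endpoint. An area count then gives the strict boundary maximum modulus of second Neumann eigenfunctions.
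\end{abstract}

\section{Introduction}\label{sec:introduction}

Throughout, $\Om\subset\R^2$ is a bounded convex domain and $\nu$ is its outward unit normal, which exists at almost every boundary point. A Neumann eigenfunction with eigenvalue $\mu$ is a nonzero real function $u\in H^1(\Om)$ that solves $-\Delta u=\mu u$, $\partial_\nu u=0$ in the sense that
\begin{equation}\label{eq:weak}
\int_\Om\nabla u\cdot\nabla\eta\dd x=\mu\int_\Om u\eta\dd x
\qquad\text{for all }\eta\in H^1(\Om).
\end{equation}
We list the eigenvalues as $0=\mu_1(\Om)<\mu_2(\Om)\le\cdots$.

The study of the extrema of such functions goes back to the hot spots conjecture of Rauch \cite{Rauch}, which places the extrema of a second eigenfunction on the boundary. The conjecture fails for some planar domains with holes \cite{BW} and for some convex domains of high dimension \cite{dDP}. For simply connected planar domains it was recently established in preprints of OpenAI \cite{OpenAI} (smooth boundary) and of Ba\~nuelos \cite{Banuelos} and Deng, Jiang, Yang and Zou \cite{DJYZ} (Lipschitz boundary). These works concern $\mu_2(\Om)$. The following theorem of Deng, Jiang and Yang \cite[Theorem 1.1]{DJY} applies to every positive eigenvalue, and our purpose is to simplify its proof.

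\begin{theorem}\label{thm:rigidity}
Let $\Om\subset\R^2$ be a bounded convex domain and $u$ a Neumann eigenfunction on $\Om$ with eigenvalue $\mu>0$. Assume that $M=\max_{\cl\Om}|u|$ is attained at a point $p\in\Om$ with
\begin{equation}\label{eq:threshold}
\sqrt\mu\,\dist(p,\partial\Om)\le\frac{\pi}{\sqrt3}.
\end{equation}
Then there are a unit vector $\tau$ and an integer $m\ge2$ such that $\Om$ is a rectangle with two sides of length $m\pi/\sqrt\mu$ parallel to $\tau$, and
\[
u(x)=\pm M\cos\bigl(\sqrt\mu\,(x-p)\cdot\tau\bigr).
\]
Consequently $\mu\ge4\mu_2(\Om)$.
\end{theorem}

The principal application in \cite{DJY} is the next statement. It is deduced there from Theorem \ref{thm:rigidity} with the help of Kr\"oger's diameter bound \cite{Kroger} and Rohleder's localization of critical points \cite{Rohleder}. It is also contained in the stronger results of \cite{Banuelos,DJYZ}. We obtain it from Theorem \ref{thm:rigidity} by comparing two elementary bounds for the area of $\Om$.

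\begin{theorem}\label{thm:second}
On a bounded convex domain $\Om\subset\R^2$, every eigenfunction $u$ with eigenvalue $\mu_2(\Om)$ satisfies $|u(x)|<\max_{\partial\Om}|u|$ for all $x\in\Om$.
\end{theorem}

To our knowledge, the only earlier proof of Theorem \ref{thm:rigidity} is the one in \cite{DJY}. We keep its three stages and replace the argument in each. Normalize so that $\mu=M=u(p)=1$.

First, we show that $\arccos u$ is $1$-Lipschitz. This is a gradient estimate of Li--Yau and Modica type \cite{LiYau,Modica}; see \cite{XuXue} for smooth convex boundaries. In \cite{DJY} it is obtained from a perturbed Bochner inequality on smooth approximating domains, together with convergence of their eigenvalues and eigenspaces. We use instead the two-point method of Andrews and Xiong \cite{AX}. A quadratic penalty and a Hopf-type barrier force the two-point maximum into the interior, so that corners and multiple eigenvalues require no attention.

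Second, we compare $u$ with $\cos x_2$, where $x_2$ is the coordinate orthogonal to a shortest segment from $p$ to $\partial\Om$. The comparison function, the region, the idea of a product of cosines as weight, and the two bounds \eqref{eq:two-bounds} all come from \cite{DJY}. There the difference $\cos x_2-u$ is integrated against a weight that depends on $\dist(p,\partial\Om)$, and equality in \eqref{eq:threshold} needs a further argument with extremals of Poincar\'e inequalities. We divide the difference by one fixed solution of the Helmholtz equation, a classical device \cite{PW}. Where the quotient is positive, its boundary flux has the right sign for a geometric reason: it is the normal component of a vector pointing at the shortest segment. The weak maximum principle then covers all distances at once.

Third, the strong maximum principle gives $u=\cos x_2$, and we read off the rectangle directly from the boundary condition.

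No result of \cite{DJY} is assumed. Besides textbook facts, we quote only the continuity of $u$ up to the boundary, which gives meaning to $\max_{\cl\Om}|u|$.

Section \ref{sec:gradient} proves the Lipschitz bound and Section \ref{sec:comparison} the comparison. Section \ref{sec:rigidity} identifies the rectangle and proves both theorems.

\section{Boundary contact and the gradient estimate}\label{sec:gradient}

On a bounded planar Lipschitz domain, a weak solution of $-\Delta u=f\in L^2$ with zero Neumann data is continuous on the closure \cite[Theorem 3.14]{Nittka}. Thus eigenfunctions belong to $C(\cl\Om)$. Inside $\Om$ they are real analytic. After dilating $\Om$ and multiplying $u$ by a constant, we assume from now on that
\[
\mu=1,\qquad \max_{\cl\Om}|u|=1.
\]
Subtracting \eqref{eq:weak} from Green's formula gives
\begin{equation}\label{eq:green}
\int_\Om\nabla(\psi-u)\cdot\nabla\eta\dd x
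=\int_{\partial\Om}\eta\,\partial_\nu\psi\dd\ell-\int_\Om(\Delta\psi+u)\eta\dd x
\end{equation}
whenever $\eta\in H^1(\Om)\cap C(\cl\Om)$ and $\psi$ is smooth near the support of $\eta$. Here $\mathrm d\ell$ is arclength. Since $\Om$ lies on one side of each tangent line,
\begin{equation}\label{eq:convex}
(x-y)\cdot\nu(x)\ge\dist(y,\partial\Om)\ge0
\qquad\text{for all }y\in\cl\Om\text{ and a.e. }x\in\partial\Om.
\end{equation}

\subsection{A boundary contact lemma}

The following lemma expresses the Neumann condition at a boundary point where there may be no normal. Its proof combines a Hopf-type barrier with the usual argument that weak solutions are viscosity solutions.

\begin{lemma}\label{lem:contact}
Let $\psi$ be smooth near a point $a\in\partial\Om$, and suppose that $\partial_\nu\psi\le-\kappa<0$ almost everywhere on $\partial\Om$ near $a$. Then $u-\psi$, as a function on $\cl\Om$, has no local minimum at $a$.
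\end{lemma}

\begin{proof}
Suppose it has one. We may assume that $a=0$, $\Om\subset\{x_1>0\}$ and $\psi(0)=u(0)$. Put
\[
\Psi=\psi-\frac\kappa2x_1+Ax_1^2-|x|^2,
\]
with $A>0$ so large that $\Delta\Psi(0)\ge3$. If $r>0$ is small, then
\[
\Psi-u\le-|x|^2\quad\text{and}\quad\Delta\Psi+u\ge1\quad\text{in }\cl\Om\cap B(0,r),
\]
and $\partial_\nu\Psi\le-\kappa/2+(2A+2)r\le0$ almost everywhere on $\partial\Om\cap B(0,r)$. The function $\eta=(\Psi-u+r^2/2)^+$ on $\cl\Om\cap B(0,r)$ vanishes for $|x|\ge r/\sqrt2$, so its extension by zero lies in $H^1(\Om)\cap C(\cl\Om)$. Also $\eta(0)>0$. Applying \eqref{eq:green} to $\Psi$ and $\eta$ gives
\[
\int_\Om|\nabla\eta|^2\dd x\le-\int_\Om\eta\dd x<0,
\]
which is impossible.
\end{proof}

\subsection{The two-point estimate}

\begin{proposition}\label{prop:lipschitz}
For all $x,y\in\cl\Om$,
\begin{equation}\label{eq:lipschitz}
|\arccos u(x)-\arccos u(y)|\le|x-y|.
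\end{equation}
\end{proposition}

\begin{proof}
Place the origin in $\Om$, fix $L>1$, and set $\theta=\arccos(u/L)$. The values of $\theta$ lie in a compact subset of $(0,\pi)$. Substituting $u=L\cos\theta$ in $\Delta u+u=0$ gives
\begin{equation}\label{eq:theta}
\Delta\theta=(1-|\nabla\theta|^2)\cot\theta\qquad\text{in }\Om.
\end{equation}
It suffices to show that $\theta$ is $L$-Lipschitz, since we may then let $L\to1$. If it is not, there is $\beta>0$ such that, for all small $\eps>0$, the maximum over $\cl\Om\times\cl\Om$ of
\[
Z(x,y)=\theta(x)-\theta(y)-L|x-y|-\eps\bigl(|x|^2+|y|^2\bigr)
\]
is at least $\beta$. Let $(a,b)$ be a maximum point. Then $\theta(a)-\theta(b)\ge\beta$, and in particular $a\ne b$.

We claim that $a,b\in\Om$. Let $\rho(x)=L|x-b|+\eps|x|^2+C$, with $C$ chosen so that $\rho(a)=\theta(a)$. By maximality, $\theta\le\rho$ on $\cl\Om$. Near $a$ the function $\rho$ is smooth, with values in a compact subset of $(0,\pi)$. Hence $u-L\cos\rho$ has a local minimum at $a$. If $a\in\partial\Om$, then \eqref{eq:convex} gives $\partial_\nu\rho\ge2\eps\dist(0,\partial\Om)>0$ almost everywhere near $a$, so $\psi=L\cos\rho$ contradicts Lemma \ref{lem:contact}. Thus $a\in\Om$. Replacing $u$ by $-u$ changes $\theta$ into $\pi-\theta$ and exchanges the roles of $a$ and $b$, so $b\in\Om$ too.

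The first derivatives of $Z$ therefore vanish at $(a,b)$. This shows that $|\nabla\theta|^2=L^2+O(\eps)$ at both $a$ and $b$, where the implied constant depends only on $L$ and $\Om$. Next, $\xi\mapsto Z(a+\xi,b+\xi)$ has a local maximum at $\xi=0$, and its distance term is constant. Taking its Laplacian and using \eqref{eq:theta}, we get
\[
8\eps\ge\Delta\theta(a)-\Delta\theta(b)
=(L^2-1)\bigl(\cot\theta(b)-\cot\theta(a)\bigr)+O(\eps)
\ge(L^2-1)\beta+O(\eps),
\]
because $\cot\theta$ is bounded and $\cot'\le-1$. This is false for small $\eps$.
\end{proof}

\section{Comparison with the one-dimensional cosine}\label{sec:comparison}

\subsection{Coordinates and the flux field}

In this section $p\in\Om$, $u(p)=1$ and $d=\dist(p,\partial\Om)\le\pi/\sqrt3$. Choose coordinates in which $p=(d,0)$ and the origin is a boundary point nearest to $p$. A line supporting $\Om$ at the origin is tangent to the disk $B(p,d)\subset\Om$. Hence
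\[
\Om\subset\{x_1>0\},\qquad \Sigma:=[0,d]\times\{0\}\subset\cl\Om.
\]
Let $\gamma=\sqrt3/2$, so that the assumption on $d$ reads $\gamma d\le\pi/2$. Define
\[
D=\{x\in\cl\Om:x_1<d,\ |x_2|<\pi\},\qquad
z=\cos x_2-u,\qquad
h=\cos(\gamma x_1)\cos\frac{x_2}2.
\]
The set $D$ is relatively open in $\cl\Om$. We have $h>0$ on $D$, and $\Delta h+h=0$ because $\gamma^2+\frac14=1$. On $D$ put
\[
q=\frac zh,\qquad V=\nabla(\cos x_2)-q\nabla h.
\]
Formally, $\diver(h^2\nabla q)=0$, and $h\,\partial_\nu q=V\cdot\nu$ on $\partial\Om$. The next lemma provides the boundary information needed to apply the maximum principle to $q$.

\begin{lemma}\label{lem:flux}
Let $x\in D$ satisfy $q(x)>0$, and write $s=d-x_1$ and $c=\cos(x_2/2)$. Then
\begin{enumerate}
\item[\textup{(i)}] $q(x)\le\min\{s,\,4c/s\}$;
\item[\textup{(ii)}] $V(x)=\lambda(y-x)$ for some $\lambda>0$ and some $y\in\Sigma$.
\end{enumerate}
In particular, by \eqref{eq:convex}, $V\cdot\nu\le0$ almost everywhere on $\partial\Om\cap\{q>0\}$.
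\end{lemma}

\begin{proof}
Let $t=|x_2|$ and $\sigma=\sin t/(2t)>0$, with $\sigma=1/2$ if $t=0$. We first show that, at $x$,
\begin{equation}\label{eq:two-bounds}
z\le2c^2,\qquad z\le\sigma s^2.
\end{equation}
The first bound is a restatement of $u\ge-1$. For the second, let $\alpha=\arccos u(x)$. Since $z>0$, we have $t<\alpha\le\pi$. By \eqref{eq:lipschitz}, $\alpha^2\le|x-p|^2=t^2+s^2$. As $\sin r/r$ decreases on $(0,\pi]$,
\[
z=\int_t^\alpha\sin r\dd r\le\int_t^\alpha2\sigma r\dd r=\sigma(\alpha^2-t^2)\le\sigma s^2.
\]
Next, $0\le\gamma x_1\le\pi/2-\gamma s$ gives
\begin{equation}\label{eq:trig}
\cos(\gamma x_1)\ge\sin(\gamma s)\ge\frac{2\gamma s}{\pi}\ge\frac s2,
\qquad
0\le\gamma\tan(\gamma x_1)\le\gamma\cot(\gamma s)\le\frac1s.
\end{equation}
Thus $h\ge cs/2$. Since $\sin t=2c\sin(t/2)\le ct$, we also have $\sigma\le c/2$. Dividing \eqref{eq:two-bounds} by $h$ now proves (i).

For (ii), differentiation gives
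\[
V_1=z\gamma\tan(\gamma x_1),\qquad
V_2=-\sin x_2+\frac z2\tan\frac{x_2}2=-\lambda x_2,
\qquad\text{where }\lambda=\sigma\Bigl(2-\frac z{2c^2}\Bigr).
\]
By \eqref{eq:two-bounds} and \eqref{eq:trig}, $\lambda\ge\sigma$ and $0\le V_1\le z/s\le\sigma s\le\lambda s$. Hence the point $y=x+V/\lambda$ has $y_2=0$ and $x_1\le y_1\le d$, so $y\in\Sigma$.
\end{proof}

\subsection{The maximum principle for the quotient}

\begin{proposition}\label{prop:comparison}
We have $u\ge\cos x_2$ in $D$.
\end{proposition}

\begin{proof}
Fix $\delta>0$. Let $\varphi=(q-\delta)^+$ in $D$, and $\varphi=0$ on $\cl\Om\setminus D$. By Lemma \ref{lem:flux}(i), $d-x_1>\delta$ and $4\cos(x_2/2)>\delta^2$ wherever $\varphi>0$. So $\varphi$ is supported in a compact subset of $D$, near which $h$ has a positive lower bound. It follows that $\varphi$, $h\varphi$ and $z\varphi$ belong to $H^1(\Om)\cap C(\cl\Om)$.

Identity \eqref{eq:green} with $\psi=\cos x_2$, and Green's formula for $h$, give respectively
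\begin{align*}
\int_\Om\nabla z\cdot\nabla(h\varphi)\dd x
&=\int_{\partial\Om}h\varphi\,\partial_\nu(\cos x_2)\dd\ell+\int_\Om zh\varphi\dd x,\\
\int_\Om\nabla h\cdot\nabla(z\varphi)\dd x
&=\int_{\partial\Om}z\varphi\,\partial_\nu h\dd\ell+\int_\Om zh\varphi\dd x.
\end{align*}
Subtract, and use $h\nabla z-z\nabla h=h^2\nabla q$ in $D$. By Lemma \ref{lem:flux},
\[
\int_\Om h^2|\nabla\varphi|^2\dd x=\int_{\partial\Om\cap D}h\varphi\,V\cdot\nu\dd\ell\le0.
\]
Therefore $\nabla\varphi=0$ almost everywhere, and $\varphi$ is constant. Since $p\notin D$, the constant is zero. Thus $q\le\delta$ in $D$ for every $\delta>0$, which means that $z\le0$ there.
\end{proof}

\section{Rectangular rigidity and proofs of the theorems}\label{sec:rigidity}

\begin{proof}[Proof of Theorem \ref{thm:rigidity}]
The statement is invariant under dilations, rigid motions and multiplication of $u$ by a nonzero constant. We may therefore work in the setting of Section \ref{sec:comparison}.

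By Proposition \ref{prop:comparison}, $w=u-\cos x_2$ is nonnegative in the open set $D\cap\Om$. It is superharmonic there, because $\Delta w=-w$. At the point $(d/2,0)$ of this set we have $w=u-1\le0$. The strong maximum principle shows that $w$ vanishes near that point. By analyticity,
\[
u=\cos x_2\qquad\text{in }\Om.
\]
Now \eqref{eq:green} with $\psi=\cos x_2$ gives $\int_{\partial\Om}\eta\,\nu_2\sin x_2\dd\ell=0$ for every smooth $\eta$. Hence
\begin{equation}\label{eq:normal}
\nu_2\sin x_2=0\qquad\text{almost everywhere on }\partial\Om.
\end{equation}

Write $\Om=\{x:t_-<x_2<t_+,\ f(x_2)<x_1<g(x_2)\}$. Here $t_-<0<t_+$ because $p\in\Om$. The functions $f$ and $-g$ are convex, hence locally Lipschitz. On the graph of $f$ we have $|\nu_2|=|f'|/\sqrt{1+f'^2}$, and the sine has only finitely many zeros in $(t_-,t_+)$. So \eqref{eq:normal} gives $f'=0$ almost everywhere, and $f$ is constant. The same holds for $g$. Thus $\Om$ is a rectangle.

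On its horizontal sides $|\nu_2|=1$, so \eqref{eq:normal} forces $t_\pm\in\pi\Z$. As $t_-<0<t_+$, we obtain $t_+-t_-=m\pi$ with an integer $m\ge2$. This proves the description of $\Om$ and $u$, with $\tau=(0,1)$. Finally, $\cos((x_2-t_-)/m)$ is a nonconstant Neumann eigenfunction of the rectangle, so $\mu_2(\Om)\le m^{-2}\le1/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Suppose that the maximum modulus is attained at $p\in\Om$, and normalize so that $\mu_2(\Om)=1$ and $u(p)=\max_{\cl\Om}|u|=1$. The inequality $\mu_2(\Om)\ge4\mu_2(\Om)$ is false, so Theorem \ref{thm:rigidity} gives $\dist(p,\partial\Om)>\pi/\sqrt3>\sqrt3$. Thus $B=B(p,\sqrt3)\subset\Om$.

The function $u+|x-p|^2/4$ has Laplacian $1-u\ge0$. By the mean value inequality, the average of $u$ over $B$ is at least $1-3/8$. Since $\int_\Om u\dd x=0$ and $1+u\ge0$,
\[
|\Om|=\int_\Om(1+u)\dd x\ge\int_B(1+u)\dd x\ge3\pi\cdot\frac{13}8>4\pi.
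\]
For an upper bound we use a classical weak form of the Szeg\H{o}--Weinberger argument \cite{Weinberger}. Move the centroid of $\Om$ to the origin. Then $x_1$ and $x_2$ have mean zero, and the variational characterization of $\mu_2(\Om)=1$ gives $\int_\Om x_i^2\dd x\le|\Om|$ for $i=1,2$. Among sets of a given area, the disk centered at the origin minimizes $\int|x|^2\dd x$. Therefore
\[
\frac{|\Om|^2}{2\pi}\le\int_\Om|x|^2\dd x\le2|\Om|,
\]
that is, $|\Om|\le4\pi$. This contradiction shows that $|u|$ attains its maximum only on $\partial\Om$.
\end{proof}

\begin{remark}
As noted in \cite{DJY}, the function $\cos x_2$ on $(0,1)\times(-\pi,\pi)$ shows that the factor $4$ in Theorem \ref{thm:rigidity} cannot be increased. We do not know the best constant in \eqref{eq:threshold}, but the theorem fails if $\pi/\sqrt3$ is replaced by $\pi$. Indeed, $u=\cos x_1+\cos x_2$ is a Neumann eigenfunction with eigenvalue $1$ on the triangle
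\[
\{x_1>-\pi,\ x_2>-\pi,\ x_1+x_2<2\pi\}.
\]
Its maximum modulus is attained at the origin, whose distance from the boundary is $\pi$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AX} B. Andrews and C. Xiong, Gradient estimates via two-point functions for elliptic equations on manifolds, \emph{Adv. Math.} 349 (2019), 1151--1197; arXiv:1808.09615.

\bibitem{Banuelos} R. Ba\~nuelos, Hot spots on simply connected Lipschitz domains, arXiv:2611.41035 (2026).

\bibitem{BW} K. Burdzy and W. Werner, A counterexample to the ``hot spots'' conjecture, \emph{Ann. of Math.} 149 (1999), 309--317.

\bibitem{dDP} J. de Dios Pont, Convex sets can have interior hot spots, arXiv:2412.06344 (2024).

\bibitem{DJY} H. Deng, X. Jiang and X. Yang, Near-boundary rigidity and strict maximum modulus for Neumann eigenfunctions on convex planar domains, arXiv:2610.18546 (2026).

\bibitem{DJYZ} H. Deng, X. Jiang, X. Yang and J. Zou, Strict hot spots of second Neumann eigenfunctions on simply connected Lipschitz domains in two-dimensional space forms, arXiv:2611.38451 (2026).

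\bibitem{Kroger} P. Kr\"oger, On upper bounds for high order Neumann eigenvalues of convex domains in Euclidean space, \emph{Proc. Amer. Math. Soc.} 127 (1999), 1665--1669.

\bibitem{LiYau} P. Li and S.-T. Yau, Estimates of eigenvalues of a compact Riemannian manifold, \emph{Proc. Sympos. Pure Math.} 36 (1980), 205--239.

\bibitem{Modica} L. Modica, A gradient bound and a Liouville theorem for nonlinear Poisson equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 679--684.

\bibitem{Nittka} R. Nittka, Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains, \emph{J. Differential Equations} 251 (2011), 860--880.

\bibitem{OpenAI} OpenAI, Strict hot spots and absence of interior critical points on smooth simply connected planar domains, preprint, 24 September 2026.

\bibitem{PW} M. H. Protter and H. F. Weinberger, \emph{Maximum Principles in Differential Equations}, Prentice-Hall, 1967.

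\bibitem{Rauch} J. Rauch, Five problems: an introduction to the qualitative theory of partial differential equations, Lecture Notes in Math. 446, Springer, 1975, 355--369.

\bibitem{Rohleder} J. Rohleder, A note on hot-spots free subregions of convex domains, as cited in \cite{DJY}.

\bibitem{Weinberger} H. F. Weinberger, An isoperimetric inequality for the $N$-dimensional free membrane problem, \emph{J. Rational Mech. Anal.} 5 (1956), 633--636.

\bibitem{XuXue} G. Xu and X. Xue, The rigidity of eigenfunctions' gradient estimates, arXiv:2405.05517 (2024).

\end{thebibliography}

\end{document}
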